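# Double NOON states of photons in a fixed number of steps in circuit QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circuit-QED scheme of Su *et al.* for the double NOON state $(|NN00\rangle+|00NN\rangle)/\sqrt2$ takes $N+2$ steps, and recent amplitude-amplification circuits for Fock and NOON states have depth of order $N^{1/4}$. We show that two qutrits and five cavities produce the double NOON state exactly, without measurement, in 14 steps for every $N$. The main ingredient is a closed-form sequence of five number-selective phase gates and six displacements that turns the vacuum into any Fock state. We then restrict each selective pulse to a single tone. In that case $O(\log N)$ operations suffice, only a bounded number of them selective, and $\Omega(\log N)$ operations are necessary for any fixed fidelity above $1/\sqrt2$. All results are analytical and refer to ideal pulses in the dispersive model.

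## I. INTRODUCTION

In circuit QED, a superconducting artificial atom controls the field of a long-lived microwave cavity [1]. When the two are far detuned, the atomic transition frequencies depend on the photon number, so a weak pulse can give each Fock state its own phase. This selective number-dependent arbitrary phase (SNAP) gate, together with cavity displacements, provides universal control [2,3].

NOON states $(|N0\rangle+|0N\rangle)/\sqrt2$ are a standard target of such control because of their use in lithography and phase measurement [4]. Su *et al.* [5] proposed the double NOON state

$$|\psi_N\rangle=\frac1{\sqrt2}\big(|NN00\rangle+|00NN\rangle\big)_{1234}.\tag{1}$$

A phase $\phi$ per photon in modes 3 and 4 gives its two terms a relative phase $2N\phi$, and hence a phase error $1/(2N)$. The benefit grows with $N$, so the cost of preparation at large $N$ is the central question.

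The NOON schemes of Refs. [6,7], and the experiment of Ref. [8], add photons one at a time. Ref. [5] adds them in pairs and reaches state (1) in $N+2$ steps. With SNAP gates and displacements, Ref. [3] prepares $|N\rangle$ in $O(\sqrt N)$ gates. Amplitude amplification has lowered this to $O(N^{1/4})$ [9–11]. Ref. [10] also treats NOON states, and Ref. [11] reaches unit fidelity. This is the best proven gate count known to us for deterministic dispersive control.

Other approaches have different costs. Ref. [12] generates an ordinary NOON state in three steps with a five-level qudit, and reviews an earlier three-step scheme that needs a Kerr nonlinearity. Its last step drives a transition with matrix element $\simeq(2\pi N)^{-1/4}$, so the pulse area still grows as $N^{1/4}$. Short sequences for single cavities have been found by numerical optimization [13,14]. Measurement-based schemes are heralded [15] or leave the photon number random [16].

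Here we obtain two results for the device of Ref. [5].

1. With multi-tone SNAP gates, state (1) is generated exactly in 14 steps for every $N$. Each cavity needs five SNAP gates. For comparison, Ref. [11] needs 8 single-tone SNAP gates for $|100\rangle$ and 78 for $|10^6\rangle$.
2. If every selective pulse has a single tone, the smallest number of operations is $\Theta(\log N)$. The upper bound is attained with unit fidelity, a bounded number of selective pulses, and a bounded total time of free evolution.

The first result draws on quantum rejection sampling [17] and generalized Householder reflections [18]. Like the Fock-space lens of Ref. [14], it ends with a small displacement. The second adapts the splitting-and-disentangling method of Hastrup *et al.* [19] from a line in phase space to a circle, and finishes with exact amplitude amplification [20], as Ref. [11] does.

Section II gives the model. Section III prepares a Fock state, and Sec. IV the double NOON state. Section V treats single-tone pulses, and Sec. VI discusses implementation. Three estimates are proved in the appendices.

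## II. EFFECTIVE HAMILTONIAN AND ELEMENTARY OPERATIONS

The device has two identical halves. Qutrit $L$ is coupled to cavities 1 and 2, qutrit $R$ is coupled to cavities 3 and 4, and a central cavity serves only to entangle the qutrits. We describe the left half.

Cavity 1 couples to the $|g\rangle\leftrightarrow|e\rangle$ transition and cavity 2 to the $|e\rangle\leftrightarrow|f\rangle$ transition, with strengths $g_k$ and detunings $\delta_k$. Let $\lambda_k=g_k^2/\delta_k$. Unlike Ref. [5], we work far from the two-photon resonance $\delta_1=\delta_2$, so that only the Stark shifts in Eq. (5) of that paper remain. After constant frequency shifts are absorbed into the rotating frame, they read ($\hbar=1$)

$$H=\sum_{k=1,2}\big(\chi_k|e\rangle\langle e|+\chi_k'|f\rangle\langle f|\big)\hat n_k,\tag{2}$$

with $\chi_1=2\lambda_1$, $\chi_1'=\lambda_1$, $\chi_2=\lambda_2$ and $\chi_2'=-\lambda_2$. We need only that $0,\chi_k,\chi'_k$ are distinct for each $k$ and that $\chi_1'+\chi_2'\ne0$. Both conditions hold if $\lambda_1\ne\lambda_2$. The ratios of the shifts are fixed, and $\chi$ denotes their common scale.

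We use four operations, in their usual idealized form:

- **Displacement:** $D(\gamma)=e^{\gamma a^\dagger-\gamma^*a}$ on one cavity.
- **Unselective pulse:** any unitary on a qutrit.
- **Wait:** free evolution under $H$.
- **Selective pulse:** a weak drive on one qutrit transition, accompanied by free evolution. Each tone rotates the two levels in the photon-number sectors resonant with it and leaves the other sectors alone.

Two selective $\pi$ rotations about different axes give the two levels opposite, adjustable phases. On the $|g\rangle\leftrightarrow|e\rangle$ transition, with one tone per photon number, they implement the SNAP gate $\sum_ne^{i\theta_n}|n\rangle\langle n|$ when the qutrit is in $|g\rangle$ [2]. A qutrit in $|f\rangle$ undergoes only the free evolution.

## III. PREPARATION OF A FOCK STATE

The construction rests on one observation. Let $|\psi\rangle=\sum_n\psi_n|n\rangle$ be a unit vector with real amplitudes, and let $r_n$ be a probability distribution with $r_n\le4\psi_n^2$. Let $S$ be the SNAP gate with

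$$\theta_n=2\arcsin\sqrt{r_n/(4\psi_n^2)},\tag{3}$$

where $\theta_n=0$ if $r_n=0$. Then

$$S|\psi\rangle-|\psi\rangle=i\sum_n\operatorname{sgn}(\psi_n)\,e^{i\theta_n/2}\sqrt{r_n}\,|n\rangle .\tag{4}$$

This vector has unit norm, so $z=\langle\psi|S|\psi\rangle$ has real part $1/2$. Therefore $|1-1/z|=1$, and $1-z^{-1}|\psi\rangle\langle\psi|$ is unitary. Moreover,

$$\big(1-z^{-1}|\psi\rangle\langle\psi|\big)S|\psi\rangle=S|\psi\rangle-|\psi\rangle .\tag{5}$$

One SNAP gate and one generalized reflection thus change the photon distribution from $\psi_n^2$ to $r_n$ exactly.

We apply this to a coherent state $D(\alpha)|0\rangle$ and to the displaced target $D(\beta)|N\rangle$, using the same $r_n$ for both. Write

$$p_n=e^{-\alpha^2}\frac{\alpha^{2n}}{n!},\qquad u_n=\langle n|D(\beta)|N\rangle,\qquad q_n=u_n^2 .$$

For $N\ge3$, choose

$$\alpha=\sqrt{N+3/2},\qquad\beta=1,\qquad W=\{n:(n-N-1)^2<4N+2\}.\tag{6}$$

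For $N=1,2$, choose $\alpha=\sqrt N$, $\beta=0$ and $W=\{N\}$. A unit displacement spreads $|N\rangle$ over a number of levels of order $\sqrt N$, which matches the width of the coherent state. Quantitatively,

$$\Lambda\equiv\sum_{n\in W}\min(p_n,q_n)>\frac14\qquad\text{for every }N\ge1.\tag{7}$$

For $N=1,2$ the values are $e^{-1}$ and $2e^{-2}$. The case $N\ge3$ is proved in Appendix A.

Set $r_n=\min(p_n,q_n)/\Lambda$ on $W$ and $r_n=0$ elsewhere. By Eq. (7), $r_n\le4p_n$ and $r_n\le4q_n$. Let $\theta_n$ and $\theta_n'$ be the angles (3) for $p_n$ and $q_n$, and put $z=\sum_np_ne^{i\theta_n}$ and $z'=\sum_nq_ne^{i\theta_n'}$. Define five SNAP gates, each trivial on the levels not listed:

| Gate | Levels | Phase factor |
|---|---|---|
| $S_1$ | $r_n>0$ | $e^{i\theta_n}$ |
| $S_2$ | $n=0$ | $1-1/z$ |
| $S_3$ | $r_n>0$ | $\operatorname{sgn}(u_n)\,e^{i(\theta_n'-\theta_n)/2}$ |
| $S_4$ | $n=N$ | $(1-1/z')^*$ |
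| $S_5$ | $r_n>0$ | $e^{-i\theta_n'}$ |

Equations (4) and (5) give

$$D(\alpha)S_2D(-\alpha)\,S_1\,D(\alpha)|0\rangle=i\sum_ne^{i\theta_n/2}\sqrt{r_n}\,|n\rangle,$$

$$D(\beta)S_4^\dagger D(-\beta)\,S_5^\dagger\,D(\beta)|N\rangle=i\sum_n\operatorname{sgn}(u_n)e^{i\theta'_n/2}\sqrt{r_n}\,|n\rangle .$$

The gate $S_3$ maps the first vector to the second. Hence, for every $N\geq1$,

$$|N\rangle=D(-\beta)S_5D(\beta)S_4D(-\beta)S_3D(\alpha)S_2D(-\alpha)S_1D(\alpha)|0\rangle .\tag{8}$$

This identity involves no truncation of the Fock space and no numerical optimization. The gates $S_2$ and $S_4$ use one tone each, and the other three use at most $2\sqrt{4N+2}+1$ tones each.

## IV. GENERATION OF THE DOUBLE NOON STATES

The qutrits are first brought to $(|g\rangle|e\rangle+|e\rangle|g\rangle)/\sqrt2$ through the central cavity, which takes two steps [5]. In a third preparatory step, unselective pulses take $|e\rangle$ to $|f\rangle$ and leave

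$$\frac1{\sqrt2}\big(|g\rangle_L|f\rangle_R+|f\rangle_L|g\rangle_R\big)|0000\rangle .\tag{9}$$

Both halves now undergo the same eleven steps simultaneously. A step in Ref. [5] is one interaction period and one pulse. Here it is one round of displacements and one selective pulse.

**Steps 1–5.** Apply to cavity 1 the first five displacements of Eq. (8), each followed by its SNAP gate. Give each SNAP gate a duration $\tau_1$ with

$$\chi_1'\tau_1\equiv\pm\pi/3\pmod{2\pi}.\tag{10}$$

The sixth displacement is applied at the start of step 6. If the qutrit is in $|g\rangle$, cavity 1 then holds $N$ photons.

If the qutrit is in $|f\rangle$, the cavity remains in a coherent state, and each SNAP interval multiplies its amplitude by $\eta=e^{-i\chi_1'\tau_1}$. The final amplitude is

$$\alpha(\eta^5-\eta^4+\eta^3)-\beta(\eta^2-\eta+1)=(\alpha\eta^3-\beta)(\eta^2-\eta+1)=0,\tag{11}$$

by Eq. (10). This branch therefore returns to the vacuum, with a known phase.

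**Steps 6–10.** Do the same for cavity 2, with $\chi_2'\tau_2\equiv\pm\pi/3$. All tones are offset by $N\chi_1$, since cavity 1 holds exactly $N$ photons in the $|g\rangle$ branch.

**Step 11.** Apply the last displacement to cavity 2. Up to known phases, the two branches are now $|g\rangle|NN\rangle$ and $|f\rangle|00\rangle$. Apply a selective $\pi$ pulse on the $|g\rangle\leftrightarrow|f\rangle$ transition, tuned to the vacuum. The first branch is detuned by $N(\chi_1'+\chi_2')\neq0$ and is unaffected. The phase of the pulse is chosen to equalize the phases of the two branches.

Up to a common phase, each half has undergone the map

$$|g\rangle|00\rangle\to|g\rangle|NN\rangle,\qquad|f\rangle|00\rangle\to|g\rangle|00\rangle .\tag{12}$$

State (9) has therefore become $|g\rangle_L|g\rangle_R|\psi_N\rangle$. The total is $3+11=14$ steps for every $N$, which is below $N+2$ for $N\ge13$. With one cavity on each side, the same procedure gives an ordinary NOON state in nine steps.

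## V. GENERATION WITH SINGLE-TONE PULSES

The number of tones in Sec. IV grows as $\sqrt N$. We now allow only one tone per selective pulse and count each displacement, pulse and wait as one operation. It is enough to prepare $|N\rangle$ in one cavity in the $|g\rangle$ branch while the $|f\rangle$ branch returns to the vacuum. Doing this for both cavities and applying the pulse of step 11 gives the map (12). We drop the cavity index.

**Controlled rotations.** A wait rotates the cavity at the rates $(0,\chi,\chi')$ for the three qutrit levels. Apply three waits, each followed by a cyclic permutation of the levels. Modulo $(1,1,1)$, the three permuted rate vectors are nonzero and lie at $120^\circ$ to one another, so their nonnegative combinations cover the plane.

We can thus obtain any level-dependent rotation angles, up to a common rotation that is absorbed into the phases of later displacements. The other cavity is in a Fock state in each branch and contributes only known phases, which an unselective pulse removes. In particular, the gate $C(\theta)$ that applies $e^{i\theta\hat n}$ only in level $|e\rangle$ costs $O(1)$ operations and a waiting time $O(|\theta|/\chi)$.

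**Controlled displacements.** Up to a known phase, $C(\epsilon)D(\xi)C(-\epsilon)D(-\xi)$ displaces the cavity by $\gamma=\xi(e^{i\epsilon}-1)$ in level $|e\rangle$. It is the identity in the other levels. With $|\xi|=\sqrt N$, the waiting time is $O\big(|\gamma|/(\chi\sqrt N)\big)$.

**Selective phases.** Two single-tone $\pi$ rotations on $|g\rangle\leftrightarrow|f\rangle$ give an arbitrary phase to $|g\rangle|n\rangle$ and act trivially on the rest of the $\{g,e\}$ subspace. Their accompanying free evolution is undone by controlled rotations. The state $|f\rangle|00\rangle$ acquires at most a phase under any of these three gates.

Appendix B builds a unitary $U$ from $O(\log N)$ controlled rotations, controlled displacements and unselective $g$–$e$ pulses, with total waiting time $O(1/\chi)$. For all sufficiently large $N$ it satisfies

$$|\langle g,N'|U|g,0\rangle|\ge\epsilon_0\quad\text{for some }N'\text{ with }N\le N'\le N+C_0,\tag{13}$$

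where $\epsilon_0>0$ and $C_0$ do not depend on $N$.

We now use exact amplitude amplification [20]: if $|\langle t|U|s\rangle|$ is known and is at least $\epsilon_0$, then $O(1/\epsilon_0)$ uses of $U$, $U^\dagger$ and phase gates on $|s\rangle$ and $|t\rangle$ take $|s\rangle$ to $|t\rangle$ exactly, up to a phase. This prepares $|g,N'\rangle$.

To descend from $N'$ to $N$, note that $\|(a^\dagger-a)^2|n-1\rangle\|\le\sqrt6\,n$. Taylor's formula with $\gamma=1/(3\sqrt n)$ then gives

$$|\langle n|D(\gamma)|n-1\rangle|\ge\frac13-\frac{\sqrt6}{18}>\frac16 .$$

Amplitude amplification with a displacement controlled by $|g\rangle$ therefore connects neighboring Fock states in $O(1)$ operations. At most $C_0$ such moves are needed. The same moves handle the finitely many small $N$ not covered by Eq. (13).

State (1) is thus generated exactly with $O(\log N)$ operations. Only $O(1)$ of them are selective, and the waits last $O(1/\chi)$ in total.

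This order cannot be improved. Let $\rho$ be the final state of the four cavities and $\mathcal F=\sqrt{\langle\psi_N|\rho|\psi_N\rangle}$. Appendix C shows that any sequence of $n_{\rm op}$ such operations that starts with cavity 1 empty and reaches $\mathcal F>1/\sqrt2$ obeys

$$n_{\rm op}\ge\frac18\log_{11}N+\log_{11}\frac{\sqrt2\,\mathcal F-1}{\sqrt6}.\tag{14}$$

The bound concerns the operations of Sec. II with single-tone pulses. It does not cover resonant or Kerr interactions in the side cavities, or measurements.

## VI. POSSIBLE EXPERIMENTAL IMPLEMENTATION

The scheme of Sec. IV needs drive lines on the four side cavities, but no further qutrit levels and no direct coupling between cavities. Its displacements need not be instantaneous. Suppose the six pulses on cavity $k$ share one envelope and are spaced by $\tau_k$. The $|g\rangle$ branch is then displaced exactly, while the left side of Eq. (11) is multiplied by a common factor and still vanishes.

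The duration is dominated by $5(\tau_1+\tau_2)$ and the last selective pulse. A selective pulse must resolve lines separated by about $\chi$, a spacing independent of $N$. Alternatively, Ref. [21] implements a SNAP gate on a finite range of photon numbers with a dispersive evolution time $4\pi/\chi_k$, using a number of short pulses that grows with the range.

The interaction time in Ref. [5] is $(\pi/2\lambda)\sum_{j\le N}1/j$, where $\lambda=g^2/\delta$, and it is accompanied by about $N$ fast pulses. Since SNAP gates are slow, that scheme remains faster in absolute time at moderate $N$, in particular in the range $N\le10$ simulated there. The gain here lies in the number of steps and in the scaling. The constants in Sec. V are large, so that section determines the order of the cost and is not a practical pulse sequence.

For a given device, Eq. (2) requires $N\ll(\delta_k/g_k)^2$ and $N\lambda_k\ll|\delta_1-\delta_2|$. Residual Kerr shifts must be small over the sequence or be compensated. The mean photon number in Sec. IV stays of order $N$. Photon loss at rate $\kappa$ is therefore negligible if $N\kappa t_{\rm op}\ll1$, where $t_{\rm op}$ is the total duration, which must also be short compared with the qutrit coherence times. We have not simulated these imperfections.

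## VII. CONCLUSIONS

Five SNAP gates and six displacements prepare any Fock state exactly. In a circuit with two qutrits and five cavities, this yields the double NOON state in 14 steps for every $N$. When selective pulses are limited to a single tone, the optimal number of dispersive operations is $\Theta(\log N)$. Both results improve on the linear count of Ref. [5] and on the $N^{1/4}$ scaling of amplitude-amplification schemes. Whether fewer than five SNAP gates suffice for all $N$ remains open.

## APPENDIX A

We prove Eq. (7) for $N\ge3$. Put $w=2N+1\ge7$, $m=n-N-1$ and $y=m^2/(2w)$, so that $W=\{y<1\}$. Angle brackets denote averages over $q_n$.

**Moments.** We have $D(-1)e^{it\hat n}D(1)=e^{i\sin t}D(e^{it}-1)e^{it\hat n}$ and $\langle N|D(\xi)|N\rangle=e^{-|\xi|^2/2}L_N(|\xi|^2)$, where $L_N$ is the Laguerre polynomial. Hence

$$\langle e^{itm}\rangle=\exp(e^{it}-1-it)\,L_N(2-2\cos t).$$

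Expansion in $t$ gives $\langle m\rangle=0$ and

$$\langle m^2\rangle=w,\qquad\langle m^4\rangle=6N^2+8N+4,\qquad\langle m^6\rangle=20N^3+60N^2+72N+41 .$$

It follows that

$$\langle(1-y)^3\rangle=\frac1{16}\Big(5-\frac3w-\frac9{w^2}-\frac{35}{w^3}\Big)\ge\frac{15}{56}.\tag{A1}$$

**Upper bound on $q_n$.** The vector $D(1)|N\rangle$ is an eigenvector of $(a^\dagger-1)(a-1)$ with eigenvalue $N$. With $A=\sqrt n\,u_{n-1}$ and $B=\sqrt{n+1}\,u_{n+1}$, this means $A+B=(m+2)u_n$. Define

$$G_n=nu_n^2+A^2-(m+\tfrac32)u_nA .$$

Shifting $n$ by one gives

$$G_{n+1}=(n+1)u_n^2+B^2-(m+\tfrac52)u_nB .$$

Subtraction yields $G_{n+1}-G_n=-mq_n/2$, and $G_0=0$. Since $\langle m\rangle=0$, every $G_n$ is at most $\langle|m|\rangle/4\le\sqrt w/4$.

Completing the squares in $A$ and in $B$ gives

$$4G_n\ge(2w-m^2+m-\tfrac14)q_n,\qquad4G_{n+1}\ge(2w-m^2-m-\tfrac14)q_n .$$

Thus $(2w-m^2+|m|-\tfrac14)q_n\le\sqrt w$. On $W$ the bracket is at least $\frac{55}{56}(2w-m^2)$; this is immediate for $m\ne0$ and follows from $w\ge7$ for $m=0$. Therefore

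$$(1-y)\,q_n\le\frac{56}{55}\,\frac1{2\sqrt w}\qquad(n\in W).\tag{A2}$$

**Lower bound on $p_n$.** Burnside's form of Stirling's bound is $\nu!\le\sqrt{2\pi}\,[(\nu+\tfrac12)/e]^{\nu+1/2}$. With $\nu=N+1$ it gives $p_{N+1}\ge[\pi(w+2)]^{-1/2}$.

Let $|m|$ increase from $l-1$ to $l$ within $W$, on either side of $m=0$. Put $d=2l-1$ and $Y=2w-(l-1)^2>d$. Then $p_n$ is multiplied by at least $1-2d/(2w+4)$, whereas $(1-y)^2$ is multiplied by $(1-d/Y)^2$. The first factor is at least the second if $(2w+4)(Y-d/2)\ge Y^2$. This holds because

$$2w+4=Y+(l-1)^2+4\ge Y+d,\qquad(Y+d)(Y-d/2)=Y^2+\tfrac d2(Y-d).$$

By induction on $l$,

$$p_n\ge\frac{(1-y)^2}{\sqrt{\pi(w+2)}}\qquad(n\in W).\tag{A3}$$

**Overlap.** On $W$, Eqs. (A2) and (A3) give

$$p_n\ge\frac{55}{56}\sqrt{\frac{4w}{\pi(w+2)}}\,(1-y)^3q_n\ge0.97\,(1-y)^3q_n .$$

Clearly $q_n\ge0.97(1-y)^3q_n$ as well. Outside $W$ we have $(1-y)^3\le0$. Equation (A1) therefore gives $\Lambda\ge0.97\times15/56>1/4$.

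## APPENDIX B

We construct the unitary $U$ of Eq. (13). The levels $g,e$ form a qubit with values $s=0,1$. All constants implied by $O(\cdot)$ are independent of $N$.

**A ring of coherent states.** Fix $0<c\le1$ and choose $M=2^\ell$ with $c\sqrt N/2<M\le c\sqrt N$. Let $|k)$, $0\le k<M$, be an orthonormal basis of an auxiliary space, used only in the proof. With $\vartheta_k=2\pi k/M$, define

$$J|k)=e^{i\vartheta_k(\hat n-N)}D(\sqrt N)|0\rangle .$$

This is a coherent state of amplitude $z_k=\sqrt Ne^{i\vartheta_k}$.

For two labels at cyclic distance $j$, the separation $\varrho=|z_k-z_{k'}|$ is at least $4j$. The corresponding entries of the Gram matrices of $J$ and of $(\hat n-N)J/\sqrt N$ have modulus at most $(1+\varrho^2)e^{-\varrho^2/2}$. The row sums are below 2, so both operators have norm at most 2.

Say that a physical gate $V$ represents an auxiliary gate $\tilde V$ with error $\|(VJ-J\tilde V)\xi\|$ on the unit vector $\xi$. These errors add along a circuit. Qubit gates are represented exactly. So is the controlled shift $k\to k+j$, by $C(\vartheta_j)$ and a qubit phase.

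For displacements, use

$$(a^\dagger-a)J|k)=-2i\sqrt N\sin\vartheta_k\,J|k)+z_k^{-1}(\hat n-N)J|k).$$

For real $\gamma$, Duhamel's formula shows that $D(\gamma)$ represents multiplication by $e^{-2i\gamma\sqrt N\sin\vartheta_k}$ with error at most $2|\gamma|$. Take $\gamma=-tM/(4\pi\sqrt N)$ and note that $|(M/2\pi)\sin\vartheta_k-k|\le7k^3/M^2$. A controlled displacement then represents the qubit gate $Z(t)=\mathrm{diag}(1,e^{itk})$, on vectors supported in $k<2^b$, with error at most

$$|t|\,\big(c+14\cdot2^{3b-2\ell}\big).\tag{B1}$$

**One stage.** Let $v_a=2^{-a/2}\sum_{k<2^a}|k)$. A stage takes $v_a$ to $v_b$ in the auxiliary space by rounds $j=b-1,\dots,a$, in that order.

Round $j$ begins with a Hadamard gate and a controlled shift by $2^j$. If the earlier rounds were perfect, the state is then uniform over

$$k=h+s2^j+x,\qquad 0\le x<2^a,$$

where $h$ runs over the multiples of $2^{j+1}$ in $[0,2^b)$ and the qubit has value $s$. The round ends by resetting the qubit unitarily, in one of two ways.

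The *coarse reset* is $Z(\pi/2^j)$ between two Hadamard gates. Since $e^{i\pi k/2^j}=(-1)^se^{i\pi x/2^j}$, it differs from $\sigma_x^s$ by at most $\pi2^{a-j}$. It is exact if $a=0$.

For the *fine reset*, put $\phi=\pi[k-(2^a-1)/2]/2^j$. Let $F(\phi)$ be $0$ where $\cos\phi>0$ and $\pi/2$ where $\cos\phi<0$. Then $e^{iF(\phi)\sigma_y}$ resets the qubit exactly. The distance $\Delta$ of $\phi$ from a jump of $F$ is at least $\pi(x'+\frac12)/2^a$, where $x'=\min(x,2^a-1-x)$.

The Fejér mean $F_K=\sum_{|p|\le K}c_pe^{ip\phi}$ satisfies $|F_K-F|=O(\min\{1,1/(K\Delta)\})$. Comparison with an integral shows that the mean square of this bound over $x$ is $O(1/K)$. Replacing $F$ by $F_K$ thus costs an error $O(K^{-1/2})$.

The coefficients are real, with $c_p=c_{-p}$ and $|c_p|\le1$. Hence

$$F_K(\phi)\sigma_y=\sum_{|p|\le K}c_pZ_p\sigma_yZ_p^\dagger,\qquad Z_p=\mathrm{diag}(1,e^{ip\phi}),$$

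and $Z_p$ is $Z(p\pi/2^j)$ times a qubit phase gate. A first-order Trotter product with $K^3$ slices implements $e^{iF_K\sigma_y}$ with error at most $(2K+1)^2/K^3$. It uses $O(K^4)$ gates, with $\sum|t|=O(K^52^{-j})$.

Use the fine reset for $j<a+\log_2K$ and the coarse reset otherwise. The whole stage then has

$$\text{reset error }O(K^{-1/3}),\qquad O(b-a+K^5)\text{ gates},\qquad\textstyle\sum|t|=O(K^52^{-a}).\tag{B2}$$

Each shift $2^j$ is used only once in the whole circuit. The support therefore stays in $k<2^b$ even when resets are imperfect, and Eq. (B1) applies throughout.

**Sequence of stages.** Fix a constant $d_*\geq2$, take $N$ large enough that $\ell>d_*$, and put $d_i=\lceil\ell/2^i\rceil$. After the initial displacement by $\sqrt N$, controlled by $|g\rangle$, the state is $Jv_0$. For each $i\geq0$ with $d_i>d_*$, run a stage with

$$a=\ell-d_i,\qquad b=\ell-d_{i+1},\qquad K=\lceil d_i^{1/5}\rceil .$$

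Stage 0 has $a=0$ and uses only coarse resets, so it has no reset error and $\sum|t|\le2\pi$.

In every stage $3b-2\ell-a\le-d_i/2$, and for $i\ge1$ we also have $a\ge d_i-1$. By Eqs. (B1) and (B2), stage 0 contributes an error $2\pi c+O(2^{-\ell/2})$. Stage $i\ge1$ contributes $O(d_i^{-1/15}+d_i2^{-d_i/2})$.

The $d_i$ decrease geometrically. The resulting circuit $U$ therefore satisfies

$$\big\|U|g,0\rangle-|g\rangle Jv_b\big\|\le2\pi c+O(d_*^{-1/15}),\tag{B3}$$

with an absolute implied constant, where now $b=\ell-d$ and $1\le d\le d_*$.

The circuit has $\sum_iO(d_i)=O(\log N)$ gates. Its shift angles add up to less than $2\pi$, and $\sum|t|=O(1)$. Its total waiting time is thus $O(1/\chi)$.

**Overlap with a Fock state.** With $P_n=e^{-N}N^n/n!$,

$$\langle n|Jv_b=2^{-b/2}\sqrt{P_n}\sum_{k<2^b}e^{2\pi ik(n-N)/M}.$$

For the $2^{d-1}$ levels with $0\le n-N<2^{d-1}$, the sum has modulus at least $2^{b+1}/\pi$. For large $N$ these levels also have $P_n\ge1/(3\sqrt N)$. Their total weight is therefore at least $2M/(3\pi^2\sqrt N)>c/30$.

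Choose first $c$ small and then $d_*$ large, so that the right side of Eq. (B3) is below $\frac12\sqrt{c/30}$. Then $U|g,0\rangle$ has a component of norm at least $\frac12\sqrt{c/30}$ on fewer than $2^{d_*}$ states $|g,n\rangle$. This proves Eq. (13), with $C_0=2^{d_*}$ and $\epsilon_0=2^{-1-d_*/2}\sqrt{c/30}$.

## APPENDIX C

We prove Eq. (14). The first step is the estimate

$$\sum_n|\langle n|D(\gamma)|m\rangle|^2\,(n+\tfrac12)^{-1/4}\le6\,(m+\tfrac12)^{-1/4},\tag{C1}$$

valid for all $m\geq0$ and all $\gamma$.

The left side depends only on $|\gamma|$. We may therefore take $\gamma$ imaginary, so that $D(\gamma)$ commutes with $\hat x=(a+a^\dagger)/\sqrt2$. We have $\hat n+\frac12\ge\hat x^2/2$, and $t^{-1/4}$ is operator decreasing. The left side is thus at most $2^{1/4}\int h^2|x|^{-1/2}dx$, where $h$ is the normalized $m$th Hermite function.

Put $\mu=m+\frac12$ and $E=h'^2+(2\mu-x^2)h^2$. The oscillator equation gives $E'=-2xh^2$, so

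$$E(x)\le E(0)=\int|x|h^2dx\le\sqrt\mu .$$

It follows that $h^2\le\mu^{-1/2}$ for $x^2\le\mu$. This region contributes at most $4\mu^{-1/4}$ to $\int h^2|x|^{-1/2}dx$, and its complement contributes at most $\mu^{-1/4}$. Since $5\cdot2^{1/4}<6$, Eq. (C1) follows.

For a pure state $|\Psi\rangle$ of the whole device, define

$$\Phi=\sup_{m,\gamma}\,(m+\tfrac12)^{1/8}\,\big\|\langle m|D(\gamma)|\Psi\rangle\big\|,$$

where the bra and the displacement act on cavity 1. If that cavity is empty, the $n=0$ term of Eq. (C1) gives $\Phi\le\sqrt6$.

Displacements, and unitaries that do not involve cavity 1, leave $\Phi$ unchanged. So does a fixed phase-space rotation of cavity 1. Free evolution applies one such rotation in each of three orthogonal qutrit sectors, and therefore multiplies $\Phi$ by at most $\sqrt3$.

A single-tone selective rotation of qutrit $L$ has the form

$$V=1+\sum_n|n\rangle\langle n|\otimes B_n,\qquad\|B_n\|\le2 .$$

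Its resonance condition is linear in $n_1$ and $n_2$, with both coefficients nonzero. Different resonant values of $n_1$ thus require different values of $n_2$, so the $B_n$ have mutually orthogonal ranges. By Eq. (C1),

$$\big\|\langle m|D(\gamma)(V-1)|\Psi\rangle\big\|^2\le4\sum_n|\langle m|D(\gamma)|n\rangle|^2\,\big\|\langle n|\Psi\rangle\big\|^2\le24\,\Phi^2(m+\tfrac12)^{-1/4}.$$

Including the accompanying free evolution, any one operation multiplies $\Phi$ by at most $\sqrt3(1+\sqrt{24})<11$.

Finally, Eq. (1) gives $\mathcal F\le(1+\|\langle N|\Psi\rangle\|)/\sqrt2$ for the output state. Hence

$$N^{1/8}(\sqrt2\,\mathcal F-1)\le\Phi\le\sqrt6\cdot11^{n_{\rm op}},$$

which is Eq. (14).
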